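# Functional Vector Autoregression and Root-$T$ Impulse Response Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop distribution theory for impulse responses obtained by iterating an estimated vector autoregression whose variables include curves. The autoregression is fitted by ridge regression with an arbitrary fixed penalty. Although estimating the autoregressive operator is ill-posed, responses to identified structural shocks are $\sqrt T$-asymptotically normal as random functions, are efficient under Gaussianity, and admit the textbook standard errors. No eigenvalue gaps, source conditions or bias corrections are needed. The key requirement is a trace class condition that holds for every Hilbert–Schmidt autoregressive operator and is necessary and sufficient within the standard polynomial family. We also determine when functional local projections are as precise as the autoregression. They always are when an infinite dimensional state is driven by a single aggregate shock.

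## 1 Introduction

Structural vector autoregressions (SVARs) increasingly include curves, such as yield curves (Inoue and Rossi, 2021) and cross-sectional distributions (Bjørnland, Chang and Cross, 2023; Chang, Chen and Schorfheide, 2024; Ettmeier, Kim and Schorfheide, 2026). Typically each curve is replaced by a few coefficients. Seo and Seong (2025) stress that this reduction does not preserve the autoregressive structure, and they formulate the SVAR in a Hilbert space. They obtain inference for a functional version of Jordà's (2005) local projection (LP). Their result requires eigenvalue gaps and untestable smoothness conditions, and its rate is generally nonparametric. For responses computed from the fitted autoregression itself, they note that only consistency is available and leave inference open.

This paper solves that problem. We fit the autoregression by ridge regression, holding the penalty fixed as the sample size $T$ grows, and iterate it. Theorem 1 shows that responses to identified shocks converge at rate $\sqrt T$ to Gaussian random functions and are efficient in the Gaussian model. Theorem 2 shows that the usual finite dimensional standard errors are correct. Under a rank condition, they also give valid intervals uniformly over all shock shapes, however rough.

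The main obstacle is feedback. A small penalty removes the regularization bias, but it leaves an effective number of regressors that can be nearly of order $T$. Least squares with $K$ predetermined regressors generally has bias of order $K/T$, which invalidates inference once $K$ reaches $\sqrt T$. We show that the bias is nevertheless negligible if $A\Gamma^{1/2}$ is trace class, where $A$ is the autoregressive operator and $\Gamma$ is the covariance of the state. This covers every Hilbert–Schmidt $A$. Theorem 3 shows that the condition marks the exact boundary of validity in the polynomial family.

We then compare the two ways of estimating responses. Theorem 4 shows that the LP equals the SVAR estimator plus asymptotically independent noise. The noise vanishes exactly when the current state reveals past shocks. This always happens when an infinite dimensional state is driven by one aggregate shock, and it happens under a mild condition with finitely many shocks.

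The closest work on functional autoregression (Bosq, 2000) is Mas (2007). He shows that the estimated operator has no nondegenerate weak limit in norm, and he proves a central limit theorem for a randomly centered predictor with $o(T^{1/4}/\log T)$ principal components. Chang, Park and Pyun (2021) study VAR representations based on principal components. Caponera and Panaretos (2022) and Zhao (2026) give convergence rates for Tikhonov estimators under source conditions, and Mas and Roche (2026) study minimax prediction. To our knowledge, results like Theorems 1–4 are not available for functional SVARs.

Several ingredients have precedents. For exogenous designs, the size of our penalty and the use of conservative intervals appear in Knapik, van der Vaart and van Zanten (2011) and Tuo and Zou (2024). Traces govern least squares bias in Nicholls and Pope (1988), and Mikusheva and Sølvsten (2023) link the bias with many regressors to the subdiagonal of the projection matrix. In finite dimensions, Plagborg-Møller and Wolf (2021) prove that LPs and VARs have the same estimand, and Xu (2023) shows that LPs can be efficient when the lag order is infinite. Theorem 4 obtains such efficiency with a single lag.

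Section 2 states the model, and Section 3 describes the shocks. Section 4 develops estimation and inference. Section 5 compares LPs with SVARs, and Section 6 concludes. Proofs are in the appendix.

## 2 Model

Let $H$ be a real separable Hilbert space, and write $xy^*$ for the operator $v\mapsto\langle y,v\rangle x$. We observe $Y_1,\dots,Y_T$ from the stationary solution of
$$Y_t=AY_{t-1}+\varepsilon_t, \tag{2.1}$$
where $A$ is a bounded operator on $H$. Let $\Sigma=E[\varepsilon_t\varepsilon_t^*]\neq0$ and $\Gamma=E[Y_tY_t^*]$, so that $\Gamma=A\Gamma A^*+\Sigma$. The operator $\Sigma$ may be singular.

The data lie in the closure of the range of $\Gamma$. This subspace is invariant under $A$, and responses to directions outside it are not identified. We therefore take $H$ to be this subspace, so that $\Gamma$ is injective. The estimators do not require knowledge of it.

**Assumption 1.** (i) The spectral radius of $A$ is less than one. (ii) The $\varepsilon_t$ are iid with mean zero, and for each $m\ge2$ there is $\kappa_m$ such that $\|\langle v,\varepsilon_t\rangle\|_{L^m}\le\kappa_m\|\langle v,\varepsilon_t\rangle\|_{L^2}$ for all $v$. (iii) $\operatorname{tr}\Gamma^r<\infty$ for some $r\in(0,1)$.

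**Assumption 2.** $A\Gamma^{1/2}$ is trace class.

Assumption 1(ii) allows Gaussian and log-concave innovations, as well as independent standardized scores with uniformly bounded moments of each order. Assumption 1(iii) is slightly stronger than a finite variance. Eigenvalues may be repeated, and their decay rate need not be known.

**Example 1 (Integral operators).** Let $Y_t=(y_t,X_t)\in\mathbb R\times L^2[0,1]$, as in Seo and Seong (2025), and let $A$ act on curves through a square integrable kernel. Then $A$ and $\Gamma^{1/2}$ are both Hilbert–Schmidt, so Assumption 2 holds automatically.

**Example 2 (Several lags).** A VAR($p$) takes the form (2.1) after stacking lags. For any orthonormal basis, $\operatorname{tr}\Gamma^{1/2}\le\sum_i\langle\phi_i,\Gamma\phi_i\rangle^{1/2}$. Hence Assumptions 1(iii) and 2 hold for arbitrary bounded coefficient operators if the curves have mean square Sobolev smoothness above $1/2$.

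**Example 3 (Few aggregate shocks).** In a linearized heterogeneous agent economy (e.g., Ahn et al., 2018), the state contains a distribution and $\varepsilon_t=Bu_t$, where $u_t\in\mathbb R^q$ has identity covariance. The eigenvalues of $\Gamma=\sum_kA^kBB^*A^{*k}$ decay geometrically, so Assumptions 1(iii) and 2 hold.

## 3 Structural shocks in the functional SVAR

The response at horizon $h$ to an impact $\zeta\in H$ is $\theta_h=A^h\zeta$. We call $\zeta$ *attainable* if it lies in the range of $\Gamma^{1/2}$, the Cameron–Martin space of the state. Let $\mathcal S_t$ be the $L^2$ closure of $\{\langle v,Y_t\rangle:v\in H\}$, and let $\Pi_t$ be the orthogonal projection onto $\mathcal S_t$.

**Proposition 1.** Suppose that Assumption 1 holds.

(i) $\zeta$ is attainable if and only if $\zeta=E[Y_ts]$ for some square integrable $s$. Exactly one such $s$ lies in $\mathcal S_t$.

(ii) There is a contraction $K$ with $A\Gamma^{1/2}=\Gamma^{1/2}K$.

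(iii) Let $E[Y_ts_t]=\Gamma^{1/2}a$, where $s_t$ is a function of current and past innovations. If $\Gamma^{1/2}v_n\to K^ja$, then $\langle v_n,Y_{t+j}\rangle\to\Pi_{t+j}s_t$ in $L^2$. Moreover, $E[(\Pi_{t+j}s_t)(\Pi_{t+j}s_{t+j-k})]=\langle K^ja,K^ka\rangle$ when $(Y_t,s_t)$ is stationary.

The impact of a unit variance structural shock is its covariance with $Y_t$. It is therefore attainable under any identification scheme, and the dynamics keep it attainable. This is the source of the parametric rate. We consider two types of shock.

- **Type I: a given direction.** The researcher chooses $\zeta$. If $\zeta$ is attainable, $s_t$ denotes the element of $\mathcal S_t$ with $E[Y_ts_t]=\zeta$. We set $\iota_t=0$.
- **Type II: an identified innovation.** For a given $b\in H$, the shock is $s_t=\langle b,\varepsilon_t\rangle$ and its impact $\zeta=\Sigma b$ must be estimated. We set $\iota_t=\varepsilon_ts_t-\Sigma b$.

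Consider the scheme of Seo and Seong (2025) in which $y_t$ is ordered first. The response of $y_{t+h}$ to a functional shock $\zeta_2$ is of type I with $\zeta=(0,\zeta_2)$. The response of the curve to the scalar shock is of type II with $b=(1,0)$, divided by $\langle b,\Sigma b\rangle$. More generally, recursive orderings of finitely many scalar variables and internal instruments give smooth functions of finitely many type II responses. They are covered by the delta method.

## 4 Estimation

### 4.1 Estimator

Define $X:H\to\mathbb R^T$ by $(Xv)_t=\langle Y_t,v\rangle$. Let $L$ be the lag matrix, with $(Lf)_t=f_{t-1}$ and $(Lf)_1=0$. Fix any $c>0$ and put
$$G=cI+X^*X,\qquad C_h=X^*L^hX=\sum_{t=1}^{T-h}Y_{t+h}Y_t^*,\qquad P=XG^{-1}X^*,\qquad \hat d=\operatorname{tr}P .$$
The ridge Yule–Walker estimator and its residual covariance are
$$\hat A=C_1G^{-1},\qquad \hat\Sigma=\frac{X^*L(I-P)L^*X}{T-\hat d}=\frac1{T-\hat d}\sum_{t=2}^TY_t\hat\varepsilon_t^*, \tag{4.1}$$
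where $\hat\varepsilon_t=Y_t-\hat AY_{t-1}$. The SVAR and LP estimators of $\theta_h$ are
$$\begin{aligned}
&\text{Type I:}&&\hat\theta_h^{V}=\hat A^h\zeta,&&\hat\theta_h^{LP}=C_hG^{-1}\zeta;\\
&\text{Type II:}&&\hat\theta_h^{V}=\hat A^h\hat\Sigma b,&&\hat\theta_h^{LP}=\frac1{T-\hat d}\sum_{t=2}^{T-h}Y_{t+h}\langle b,\hat\varepsilon_t\rangle .
\end{aligned} \tag{4.2}$$
The first LP is a ridge counterpart of the estimator of Seo and Seong (2025). The second controls for the lagged state. Since $P=XX^*(XX^*+cI)^{-1}$, computation requires only $T\times T$ matrices.

### 4.2 Asymptotic normality and efficiency

**Theorem 1.** Suppose that Assumptions 1 and 2 hold. Consider a type I shock with attainable $\zeta$ and fixed $h\ge1$, or a type II shock and fixed $h\ge0$.

(i) In the norm of $H$,
$$\sqrt T(\hat\theta^V_h-\theta_h)=\frac1{\sqrt T}\sum_{t=1}^T\Big\{A^h\iota_t+\sum_{j=1}^hA^{h-j}\varepsilon_t\,\Pi_{t-1}s_{t-j}\Big\}+o_p(1), \tag{4.3}$$
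$$\sqrt T(\hat\theta^{LP}_h-\theta_h)=\frac1{\sqrt T}\sum_{t=1}^T\Big\{A^h\iota_t+\sum_{j=1}^hA^{h-j}\varepsilon_t\,s_{t-j}\Big\}+o_p(1). \tag{4.4}$$
Both converge weakly to centered Gaussian elements of $H$, jointly over finitely many horizons and shocks.

(ii) Suppose that $\varepsilon_t$ is Gaussian, $(A,\Sigma)$ is unknown, and the law of $Y_1$ is held fixed as the parameters vary. For every $e\in H$, the estimator $\langle e,\hat\theta_h^V\rangle$ is regular and efficient in the sense of the convolution theorem.

The limits do not depend on $c$. Because convergence is in $H$, the theorem describes the entire response of a curve. It is compatible with the impossibility result of Mas (2007), since it concerns $\hat A$ applied to attainable directions.

### 4.3 Statistical inference

Fix $e\in H$ and $h\ge1$. Put $e_j=(A^*)^{h-j}e$ and $\Omega=(\langle e_j,\Sigma e_k\rangle)_{j,k=1}^h$. Define $\hat e_j$ and $\hat\Omega$ from $\hat A$ and $\hat\Sigma$ in the same way, and let
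$$\hat V(\zeta)=\sum_{j,k=1}^h\hat\Omega_{jk}\,\langle\hat A^{j-1}\zeta,\;G^{-1}\hat A^{k-1}\zeta\rangle .$$
This is the delta method formula of Lütkepohl (1990), with $G$ in place of $X^*X$. For type I, set $\mathrm{se}^2=\hat V(\zeta)$. For type II, set $\mathrm{se}^2=\hat V(\hat\Sigma b)+\hat V_0/T$, where $\hat V_0$ is the sample variance of $\langle\hat e_0,\hat\varepsilon_t\rangle\langle b,\hat\varepsilon_t\rangle$. The confidence interval for $\langle e,\theta_h\rangle$ is
$$\mathrm{CI}=\langle e,\hat\theta_h^V\rangle\pm z_{1-\alpha/2}\,\mathrm{se}. \tag{4.5}$$
Finally, let $\psi_T(\zeta)=\langle\zeta,(T\Gamma+cI)^{-1}\zeta\rangle$, which tends to zero for every $\zeta$.

**Theorem 2.** Suppose that Assumptions 1 and 2 hold.

(i) For the shocks of Theorem 1, if $\langle e,\hat\theta_h^V\rangle$ has positive limiting variance, then $\langle e,\hat\theta_h^V-\theta_h\rangle/\mathrm{se}\to_dN(0,1)$.

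(ii) If $\Omega$ is nonsingular, then for type I shocks, attainable or not,
$$\liminf_{T\to\infty}\ \inf_{\zeta\ne0}\ \Pr\big(\langle e,A^h\zeta\rangle\in\mathrm{CI}\big)\ge1-\alpha .$$
Moreover, $\mathrm{se}^2/\psi_T(\zeta)$ is bounded away from zero and infinity in probability, uniformly in $\zeta$.

The researcher therefore need not know whether $\zeta$ is attainable. Some nondegeneracy condition is needed even in finite dimensions (Benkwitz, Lütkepohl and Neumann, 2000).

**Remark 1.** The root-$T$ theory cannot extend beyond attainable directions. Let $h=1$ and $\langle e,\Sigma e\rangle>0$ in the Gaussian model. The submodel $A+\tau\Sigma ev^*$ gives the variance bound $\langle e,\Sigma e\rangle\langle v,\zeta\rangle^2/\langle v,\Gamma v\rangle$. Its supremum over $v$ is finite only if $\zeta$ is attainable.

### 4.4 Sharpness of the trace class condition

Let $Y_t=(y_t,Z_t)$, where $y_t$ is iid $N(0,1)$. In some orthonormal basis, let the coordinates of $Z_t$ be stationary Gaussian AR(1) processes with coefficients $\frac12i^{-\mu}$ and variances $i^{-\gamma}$, where $\mu\ge0$ and $\gamma>1$. All these processes are independent. Assumption 1 always holds, and Assumption 2 holds if and only if $\mu+\gamma/2>1$.

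**Theorem 3.** In this model, take $h=1$ and the type I shock $\zeta=e=(1,0)$.

(i) If $\mu+\gamma/2>1$, the coverage probability of (4.5) tends to $1-\alpha$.

(ii) If $\mu+\gamma/2=1$, its limit superior is less than $1-\alpha$.

(iii) If $\mu+\gamma/2<1$, it tends to zero, and $\sqrt T|\langle e,\hat\theta^V_1-\theta_1\rangle|\to_p\infty$.

The boundary case $(\mu,\gamma)=(0,2)$ corresponds, up to scale, to a curve with autoregressive operator $\frac12I$ and Brownian bridge innovations. For every $p>2$, part (iii) includes operators $A$ with $p$-summable singular values. Thus the Hilbert–Schmidt class is the largest Schatten class for which Assumption 1 alone suffices.

## 5 Relation between local projections and the SVAR

The expansions (4.3) and (4.4) differ in one respect. The SVAR replaces each past shock by its projection on the current state. We call the estimators *equivalent at horizon $h$* if $\sqrt T(\hat\theta_h^{LP}-\hat\theta_h^V)\to_p0$.

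**Theorem 4.** Under the conditions of Theorem 1(i), the following hold.

(i) $\sqrt T(\hat\theta_h^{LP}-\hat\theta_h^V)$ is asymptotically independent of $\sqrt T(\hat\theta_h^V-\theta_h)$. The estimators are equivalent at all horizons $1,\dots,h$ if and only if $s_{t-1},\dots,s_{t-h}\in\mathcal S_{t-1}$.

(ii) If $\Gamma\le\kappa\Sigma$ for some $\kappa<\infty$ and $s_t\ne0$, equivalence fails at horizon 1 or 2.

(iii) In Example 3 with $q=1$, the estimators are equivalent for all shocks and horizons if and only if $H$ is infinite dimensional.

(iv) In Example 3 with any $q$, suppose that $A^*\phi_i=a_i\phi_i$ for a convergent sequence of distinct real $a_i$, with $B^*\phi_i\ne0$. If the limit points of $B^*\phi_i/\|B^*\phi_i\|$ span $\mathbb R^q$, the estimators are equivalent for all shocks and horizons.

In finite dimensional VARs, the usual argument for iterating is lower variance (Li, Plagborg-Møller and Wolf, 2024). Part (ii) shows that this advantage survives when new noise enters every direction of the state. Parts (iii) and (iv) show that it disappears asymptotically when a few aggregate shocks move an infinite dimensional distribution. One cross-section then records the entire history of shocks. In that case the LP is efficient under Gaussianity, even though the first order autoregression is correctly specified.

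## 6 Conclusion

Structural impulse responses of a functional SVAR can be estimated at the parametric rate, with familiar standard errors, by a ridge regression that needs no rate tuning. The trace class condition on $A\Gamma^{1/2}$ determines when this works.

Our results concern fixed horizons, a fixed stable process with known mean, and curves observed without error. The iid and moment conditions are stronger than those Seo and Seong (2025) use for their LP. Theorem 3 concerns this estimator and does not rule out bias-corrected procedures beyond the boundary.

## Appendix A. Proofs

### A.1 Preliminary results and useful lemmas

Put $\bar G=EG=T\Gamma+cI$, $\omega=T^{(r-1)/2}$ and $\ell=\lceil\log^2T\rceil$. We use three order symbols.

- $\xi\prec a_T$, or $\xi=O_\prec(a_T)$, means $\|\xi\|_{L^m}\le C_{m,\delta}T^\delta a_T$ for all $m$ and all $\delta>0$.
- $\xi=o_*(a_T)$ means $\|\xi\|_{L^m}=o(a_T)$ for every $m$.
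- $\xi=o_1(a_T)$ means $E\|\xi\|=o(a_T)$.

All bounds are uniform in time indices and in the auxiliary parameters below. The relation $\prec$ is preserved by products, sums of $O(\ell)$ terms, and maxima of $O(T)$ terms.

By Assumption 1(ii) and the Marcinkiewicz–Zygmund and Minkowski inequalities, every centered scalar or $H$-valued linear function of the innovations has $L^m$ norm at most $C_m$ times its $L^2$ norm. Let $x_t=\bar G^{-1/2}Y_t$ and $\mathsf X=X\bar G^{-1/2}$. Since $y/(1+y)\le y^r$, we have $\operatorname{tr}(\Gamma\bar G^{-1})\le C\omega^2$. Hence, for nonrandom $f$,
$$\|x_t^*f\|_{L^m}\le C_mT^{-1/2}\|f\|,\qquad\|x_t\|_{L^m}\le C_m\omega. \tag{A.1}$$

Let $N_j=\sum_{t=1}^T\varepsilon_{t+j}Y_t^*$. Iterating (2.1) gives
$$D_h:=C_h-A^hG=\sum_{j=1}^hA^{h-j}N_j-\sum_{t=T-h+1}^TY_{t+h}Y_t^*-cA^h. \tag{A.2}$$

We complexify $H$. For $Q=\eta I-zL$ with $|\eta-1|\le\frac14$ and $|z|\le\frac14$, put
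$$G_Q=cI+X^*QX,\qquad R=\bar G^{1/2}G_Q^{-1}\bar G^{1/2},\qquad P_Q=\mathsf XR\mathsf X^* .$$
Since $\operatorname{Re}Q\ge\frac12I$, we have $\operatorname{Re}G_Q\ge\frac12G$, and therefore $\|G^{1/2}G_Q^{-1}G^{1/2}\|\le2$. This remains true if rows of $X$ are deleted and $Q$ is replaced by the corresponding principal submatrix.

Call $v\in\mathbb C^T$ *admissible* if
$$v_t=Y_t^*a_t+Y_{t-1}^*a_t'+\langle b_t,\varepsilon_{t+1}\rangle$$
with nonrandom coefficients, real $b_t$, $\|b_t\|\le C$, and $\|\bar G^{1/2}a_t\|+\|\bar G^{1/2}a_t'\|\le C\sqrt T$. Then $v_t$ is bounded in every $L^m$. Write $\xi_v=X^*v-EX^*v$.

**Truncation.** In proving Lemmas 1 and 3, and the trace bound for Theorem 3, we replace $Y_t$ by $\sum_{k=0}^\ell A^k\varepsilon_{t-k}$ in $X$, $v$, $\xi_v$ and the right side of (A.2), keeping $\bar G$ unchanged. The error in $Y_t$ is $\prec T^{-k}$ for every $k$. Since $\|G_Q^{-1}\|\le2/c$, the resolvent identity shows that the same holds for every quantity to be bounded. The truncated process has covariance at most $\Gamma$, so (A.1) still holds.

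**Lemma 1.** Under Assumption 1, the following hold.

(i) $\|\bar G^{-1/2}\xi_v\|\prec\sqrt T\omega$ and $\|D_h\bar G^{-1/2}\|\prec\sqrt T\omega$.

(ii) The operator norms of $\bar G^{1/2}G^{-1/2}$, $R$, $\mathsf XR$ and $R\mathsf X^*$ are bounded in every $L^m$. This remains true after deleting an interval of at most $9\ell$ rows.

*Proof.* (i) The variables $x_tv_t-E[x_tv_t]$ and $\varepsilon_{t+j}x_t^*$ are centered and $O(\ell)$-dependent, and their Hilbert space norms are $O(\omega)$ in every $L^m$. Split each sum into $O(\ell)$ sums of independent terms and apply the Marcinkiewicz–Zygmund inequality. The other terms of (A.2) contribute $O_\prec(1)$.

(ii) It suffices to treat $\bar G^{1/2}G^{-1/2}$. We use a standard lower tail argument (cf. Koltchinskii and Mendelson, 2015). Split the retained rows into residue classes modulo $\ell+1$. Each class consists of $n_0\ge T/(2\ell+2)$ iid rows.

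For a real unit vector $f$, let $y_t=\sqrt T\,x_t^*f$, so that $Ey_t^2\le1$ and $Ey_t^4\le C$. Let $\varphi(y)=\min(y^2,M^2)$ with $M^2=8C$. Then $E\varphi(y_t)\ge Ey_t^2-\frac18$.

Consider the supremum over $f$ of the class average of $E\varphi(y_t)-\varphi(y_t)$. By symmetrization and contraction, its expectation is at most $4M(TE\|x_t\|^2/n_0)^{1/2}$, which tends to zero. By the bounded differences inequality (Boucheron, Lugosi and Massart, 2013), it is at most $\frac18$ in every class, outside an event of probability $(\ell+1)e^{-C'T/\ell}$.

Since $Ey_t^2+c\langle f,\bar G^{-1}f\rangle=1-o(1)$ uniformly in $f$, we obtain $G\ge\frac12\bar G$ outside that event. On the event, $G\ge cI$ gives $\|\bar G^{1/2}G^{-1/2}\|^2=O(T)$. ∎

Let $E_n$ integrate out $\varepsilon_n$, and put $\Delta_n=\mathrm{Id}-E_n$. The next lemma is a discrete version of the variance bound for Skorokhod integrals (Nualart, 2006).

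**Lemma 2.** Let $\chi_t$ be a centered $H$-valued function of $\varepsilon_{t+j}$ with $E\|\chi_t\|^2\le\sigma^2$. Let $g_t$ be square integrable scalar functions of the innovations. Then, for any finite index set,
$$E\Big\|\sum_t\chi_tE_{t+j}g_t\Big\|^2\le\sigma^2\Big(\sum_tE|g_t|^2+\sum_{t,u}E|\Delta_{t+j}g_u|^2\Big).$$

*Proof.* By splitting into real and imaginary parts, we may take $g_t$ real. Let $\bar g_t=E_{t+j}g_t$. The diagonal terms are at most $\sigma^2Eg_t^2$. For $t\ne u$, integrating out $\varepsilon_{t+j}$ and $\varepsilon_{u+j}$ gives
$$E\langle\chi_t\bar g_t,\chi_u\bar g_u\rangle=E\big\langle E_{t+j}[\chi_t\Delta_{t+j}\bar g_u],\;E_{u+j}[\chi_u\Delta_{u+j}\bar g_t]\big\rangle .$$
Apply the Cauchy–Schwarz inequality and $E|\Delta_n\bar g_u|^2\le E|\Delta_ng_u|^2$. ∎

The following lemma is the core of the paper. Its proof adapts the leave-one-out method (e.g., El Karoui et al., 2013) to regressors that depend on past errors.

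**Lemma 3.** Suppose that Assumptions 1 and 2 hold. Let $v$ be admissible and $g=XG_Q^{-1}\xi_v$. Then:

(i) $\max_t|g_t|\prec\omega$;

(ii) $D_hG_Q^{-1}\xi_v=A^{h-1}\sum_tP_Q(t,t)\Sigma b_t+o_1(\sqrt T)$ for each fixed $h\ge1$;

(iii) $\operatorname{tr}P_{I-zL}-\operatorname{tr}P=o_1(\sqrt T)$.

*Proof.* **Step 1: deleting a window.** Let $J_t=\{u\in[1,T]:|u-t|\le4\ell\}$. Let $Q^t$ retain the entries of $Q$ whose row or column lies in $J_t$. Write $\tilde\xi=\bar G^{-1/2}\xi_v$, and let $R^t$ and $\tilde\xi^t$ be $R$ and $\tilde\xi$ computed without the rows in $J_t$. These do not depend on any $\varepsilon_n$ with $|n-t|\le2\ell$, and they obey the bounds of Lemma 1. The resolvent identity is
$$R=R^t-R^t\mathsf X^*Q^t\mathsf XR. \tag{A.3}$$
Put $\pi_{tu}=x_t^*R^tx_u$. For any $y$, the vector $f=\mathsf XRy$ therefore satisfies
$$f_t=x_t^*R^ty-\pi_{tt}(\eta f_t-zf_{t-1})-\sum_{u\ne t}\pi_{tu}(Q^tf)_u, \tag{A.4}$$
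where $f_0=0$ and $u$ ranges over $J_t$ and the next index. By (A.1) and Lemma 1, every $\pi_{tu}$ and every entry of $P_Q$ is $\prec\omega^2$.

**Step 2: off-diagonal terms.** This is the only step that uses Assumption 2 directly. We claim that, for $u$ in the range of (A.4),
$$\sum_{u\ne t}\|\pi_{tu}\|_{L^m}=o(T^{-1/2})\quad\text{for every }m. \tag{A.5}$$
If $|u-t|>\ell$, then $x_t$ is independent of $(R^t,x_u)$. By (A.1), $\|\pi_{tu}\|_{L^m}\le C\omega T^{-1/2}$.

If $0<k=|u-t|\le\ell$, then $(x_t,x_u)$ is independent of $R^t$. Write the later of the two vectors as $x'+U$, where $x'$ collects the innovations dated after the earlier vector. The contribution of $x'$ is again at most $C\omega T^{-1/2}$.

The covariance of $U$ is at most $\bar G^{-1/2}A^k\Gamma A^{*k}\bar G^{-1/2}$. Its Karhunen–Loève expansion is thus $U=\sum_i\sigma_i\vartheta_if_i$, where the $f_i$ are orthonormal, the $\vartheta_i$ are unit variance linear functions of the innovations, and
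$$\sum_i\sigma_i\le\nu_k:=\|\bar G^{-1/2}A^k\Gamma^{1/2}\|_1 .$$
Here $\|\cdot\|_1$ is the trace norm. Conditioning on $R^t$ and using Hölder's inequality and (A.1), we find that $U$ contributes at most $C\nu_kT^{-1/2}$.

Now $\nu_k\le c^{-1/2}\|A^{k-1}\|\,\|A\Gamma^{1/2}\|_1$, which is summable in $k$. Each $\nu_k$ tends to zero, because $\bar G^{-1/2}\to0$ strongly and $A^k\Gamma^{1/2}$ is trace class. Hence $\sum_k\nu_k\to0$. Since also $\ell\omega\to0$, (A.5) follows.

**Step 3: the size of $g$.** Taking $y=\tilde\xi$ in (A.4) gives
$$g_t=x_t^*R^t\tilde\xi^t+\pi_{tt}(v_t-\eta g_t+zg_{t-1})+\rho_t, \tag{A.6}$$
where
$$\rho_t=\sum_{u\in J_t\setminus\{t\}}\pi_{tu}v_u-\sum_{u\ne t}\pi_{tu}(Q^tg)_u-\sum_{u\in J_t}x_t^*R^tE[x_uv_u].$$
By (A.1), $\|E[x_uv_u]\|\le CT^{-1/2}$. By independence, $x_t^*R^t\tilde\xi^t\prec\omega$. Thus
$$\max_t|g_t|\le O_\prec(\omega)+O_\prec(\omega^2)\max_t|g_t| .$$
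Starting from $\max_t|g_t|\prec\sqrt T$ and iterating finitely often proves (i). It then follows from (A.5) that $\rho_t=o_*(T^{-1/2})$.

**Step 4: the total influence of one innovation.** For each $n$,
$$\sum_tE|\Delta_ng_t|^2+\sum_tE|\Delta_nP_Q(t,t)|^2+E|\Delta_n\operatorname{tr}(LP_Q)|^2\prec\omega^2. \tag{A.7}$$
Terms with an index in $J_n$ are controlled by (i) and $P_Q(t,u)\prec\omega^2$. For $t,u\notin J_n$, the quantities $x_t^*R^n\tilde\xi^n$ and $x_t^*R^nx_u$ do not depend on $\varepsilon_n$, so we may subtract them. Let $\mathsf X_\circ$ consist of the rows outside $J_n$. By (A.3), the differences are
$$\mathsf X_\circ R^n\big(\tilde\xi-\tilde\xi^n-\mathsf X^*Q^ng\big)\qquad\text{and}\qquad-\mathsf X_\circ R^n\,(\mathsf X^*Q^n\mathsf X)\,R\mathsf X_\circ^* .$$
By Lemma 1(ii), the first has norm $\prec\omega$ and the second has trace norm $\prec\omega^2$. This proves (A.7), without using Assumption 2.

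**Step 5: the influence of a future innovation.** Fix $n\le T$ and consider $n-\ell\le t<n$. By (A.4) and (A.5), for $n'\in\{n-1,n\}$,
$$P_Q(t,n')=\pi_{tn'}-\pi_{tt}\big(\eta P_Q(t,n')-zP_Q(t-1,n')\big)+o_*(T^{-1/2}). \tag{A.8}$$
None of $\pi_{tt}$, $\pi_{t,n-1}$ and $x_t^*R^t\tilde\xi^t$ depends on $\varepsilon_n$. Also, $\Delta_nv_t$ equals $\langle b_{n-1},\varepsilon_n\rangle$ if $t=n-1$ and is zero otherwise. Apply $\Delta_n$ to (A.6) and (A.8), and use (A.5). Each of the three sequences
$$\phi_t=P_Q(t,n),\qquad\phi_t=\Delta_nP_Q(t,n-1),\qquad\phi_t=\Delta_ng_t-P_Q(t,n-1)\langle b_{n-1},\varepsilon_n\rangle$$
is then $\prec1$ and satisfies
$$\phi_t=-\pi_{tt}(\eta\phi_t-z\phi_{t-1})+o_*(T^{-1/2}),\qquad\phi_0=0 .$$
Substitute this relation into itself $k$ times, with $k$ fixed and $\omega^{2k}\le T^{-1}$. Since $\pi_{tt}\prec\omega^2$, we get $\phi_t=o_*(T^{-1/2})$ whenever $n-t$ is bounded. Therefore, for fixed $j\ge1$ and $t\le T-j$,
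$$\begin{gathered}
P_Q(t,t+j)=o_*(T^{-1/2}),\qquad\Delta_{t+1}P_Q(t,t)=o_*(T^{-1/2}),\\
\Delta_{t+j}g_t=1_{\{j=1\}}P_Q(t,t)\langle b_t,\varepsilon_{t+1}\rangle+o_*(T^{-1/2}).
\end{gathered} \tag{A.9}$$

**Step 6: conclusion.** In $\sum_t\varepsilon_{t+j}g_t$, the last $j$ terms are negligible by (i). In the others, write $g_t=E_{t+j}g_t+\Delta_{t+j}g_t$. Lemma 2 and (A.7) show that the first part has $L^2$ norm $\prec\sqrt T\omega$. By (A.9), the second part equals
$$1_{\{j=1\}}\sum_tP_Q(t,t)\,\varepsilon_{t+1}\langle b_t,\varepsilon_{t+1}\rangle+o_1(\sqrt T).$$
Let $\chi_t=\varepsilon_{t+1}\langle b_t,\varepsilon_{t+1}\rangle-\Sigma b_t$. Then $\sum_t\chi_tE_{t+1}P_Q(t,t)=o_1(\sqrt T)$ by Lemma 2 and (A.7), and $\sum_t\chi_t\Delta_{t+1}P_Q(t,t)=o_1(\sqrt T)$ by (A.9). Hence
$$N_jG_Q^{-1}\xi_v=1_{\{j=1\}}\sum_tP_Q(t,t)\Sigma b_t+o_1(\sqrt T).$$
The other terms of (A.2) contribute $O_\prec(\sqrt T\omega)$, by (i) and Lemma 1. This proves (ii).

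By (A.9), $\operatorname{tr}(LP_Q)=\sum_tP_Q(t,t+1)=o_1(\sqrt T)$ uniformly in $(\eta,z)$. Moreover,
$$\partial_z\operatorname{tr}P_Q=\operatorname{tr}(P_QLP_Q)=-\partial_\eta\operatorname{tr}(LP_Q).$$
Cauchy's formula on $|\eta-1|=\frac14$ shows that this derivative is $o_1(\sqrt T)$ at $\eta=1$. Integrating in $z$ proves (iii). ∎

Put $\bar A=(EC_1)\bar G^{-1}=(T-1)A\Gamma\bar G^{-1}$ and $q_j=\bar G^{-1}\bar A^j\zeta$. Write $\psi=\psi_T(\zeta)$. The operator $\bar G^{-1/2}\bar A\bar G^{1/2}$ is a contraction by the Cauchy–Schwarz inequality, so $\|\bar G^{1/2}q_j\|^2\le\psi$.

**Lemma 4.** Under Assumptions 1 and 2, uniformly in $\zeta\ne0$,
$$\hat A^h\zeta-A^h\zeta=\sum_{j=1}^hA^{h-j}(N_1-cA)q_{j-1}+o_1(\sqrt\psi),$$
$$C_hG^{-1}\zeta-A^h\zeta=\Big(\sum_{j=1}^hA^{h-j}N_j-cA^h\Big)q_0+o_1(\sqrt\psi),$$
and $\|G^{1/2}(G^{-1}\hat A^j\zeta-q_j)\|\prec\omega\sqrt\psi$ for each fixed $j$.

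*Proof.* Take $Q=I-zL$ and write $G_z=G_Q=G-zC_1$. Then $(I-z\hat A)^{-1}=GG_z^{-1}$ and $\hat A-A=D_1G^{-1}$, so
$$\sum_{h\ge0}z^h(\hat A^h-A^h)=z(I-zA)^{-1}D_1G_z^{-1}. \tag{A.10}$$
Let $p=(EG_z)^{-1}\zeta=\sum_jz^jq_j$, which satisfies $\|\bar G^{1/2}p\|\le2\sqrt\psi$. The vector $v=\sqrt{T/\psi}\,QXp$ is admissible with $b_t=0$, and
$$G_z^{-1}\zeta=p-\sqrt{\psi/T}\;G_z^{-1}\xi_v .$$
Lemma 3(ii) gives $D_hG_z^{-1}\zeta=D_hp+o_1(\sqrt\psi)$. The boundary terms of $D_hp$ in (A.2) are $\prec\sqrt{\psi/T}$. Lemma 1 gives $\|G^{1/2}(G_z^{-1}\zeta-p)\|\prec\omega\sqrt\psi$.

Setting $z=0$ proves the second claim. The other two follow by extracting Taylor coefficients with Cauchy's formula on $|z|=\frac14$. ∎

### A.2 Proofs of the main theoretical results

**Proof of Proposition 1.** The map $\langle v,Y_t\rangle\mapsto\Gamma^{1/2}v$ extends to a unitary map $U_t:\mathcal S_t\to H$. Pairing with $v$ shows that $E[Y_ts]=\Gamma^{1/2}U_t\Pi_ts$, which proves (i).

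Let $s_t$ be a function of current and past innovations with $E[Y_ts_t]=\Gamma^{1/2}a$. Then
$$A^j\Gamma^{1/2}a=E[Y_{t+j}s_t]=\Gamma^{1/2}U_{t+j}\Pi_{t+j}s_t .$$
Taking $s_t=U_t^{-1}a$ and $j=1$ proves (ii) with $K=U_{t+1}\Pi_{t+1}U_t^{-1}$. Since $\Gamma$ is injective, $U_{t+j}\Pi_{t+j}s_t=K^ja$, which gives (iii). ∎

**Proof of Theorem 1.** *Type I.* Let $\zeta=\Gamma^{1/2}a$, so that $T\psi\le\|a\|^2$. Put $F=T\Gamma\bar G^{-1}$, which tends strongly to $I$. Since $\bar A\Gamma^{1/2}=(1-T^{-1})\Gamma^{1/2}KF$, we have $\bar A^j\zeta=\Gamma^{1/2}a_{j,T}$ with $a_{j,T}\to K^ja$. The operators $\sqrt T\,\Gamma^{1/2}\bar G^{-1}$ are uniformly bounded and tend strongly to zero. Hence
$$T\Gamma^{1/2}q_j=Fa_{j,T}\to K^ja,\qquad\sqrt T\,\|q_j\|\to0. \tag{A.11}$$
The second relation removes the terms involving $c$ in Lemma 4. By the first relation and Proposition 1, $\langle Tq_j,Y_t\rangle\to\Pi_ts_{t-j}$ in $L^2$. We may substitute this limit in the martingales $\sqrt TN_kq_j$. Shifting time indices gives (4.3) and (4.4).

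*Type II, local projection.* Put $\beta=A^*b$ and $v=L^*Xb-X\beta$. Then $v_t=s_{t+1}$ for $t<T$ and $v_T=-\langle\beta,Y_T\rangle$. So $v$ is admissible, with $b_t=b$ for $t<T$ and $b_T=0$. Define
$$\delta=G^{-1}(X^*v-c\beta)=G^{-1}(\xi_v+\zeta_0),\qquad\zeta_0=-(\Gamma+cI)\beta .$$
Then $(I-P)L^*Xb=v-X\delta$. Lemma 1 gives $D_hG_Q^{-1}\zeta_0\prec\sqrt T\omega$, so Lemma 3(ii) yields
$$D_hG_Q^{-1}(\xi_v+\zeta_0)=(\operatorname{tr}P_Q)A^{h-1}\Sigma b+o_1(\sqrt T). \tag{A.12}$$
Using $C_{h+1}=A^{h+1}G+D_{h+1}$ and iterating (2.1), we obtain
$$\begin{aligned}
(T-\hat d)\hat\theta_h^{LP}&=X^*L^{h+1}v-A^{h+1}(X^*v-c\beta)-D_{h+1}\delta\\
&=\sum_{t=1}^T\sum_{j=0}^hA^{h-j}\varepsilon_ts_{t-j}-\hat d\,A^h\Sigma b+o_1(\sqrt T).
\end{aligned}$$
Subtract $(T-\hat d)A^h\Sigma b$ and use $\hat d/T\prec\omega^2$. This proves (4.4). The case $h=0$ gives the expansion of $\hat\zeta=\hat\Sigma b$.

*Type II, SVAR.* The vector $Lv$ has entries $s_t=\langle b,Y_t\rangle-\langle\beta,Y_{t-1}\rangle$ for $t\ge2$. It is therefore admissible with $b_t=0$. With $\zeta=\Sigma b$,
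$$\Xi:=(T-\hat d)\hat\zeta-(T-1)\zeta=\xi_{Lv}-C_1\delta. \tag{A.13}$$
For $|z|=\frac14$ we have $G_z^{-1}C_1G^{-1}=z^{-1}(G_z^{-1}-G^{-1})$. By (A.12) and Lemma 3,
$$D_1G_z^{-1}\Xi=-z^{-1}(\operatorname{tr}P_{I-zL}-\operatorname{tr}P)\Sigma b+o_1(\sqrt T)=o_1(\sqrt T).$$
Then (A.10) and Cauchy's formula give $(\hat A^h-A^h)\Xi=o_1(\sqrt T)$. Hence
$$\hat A^h\hat\zeta-A^h\zeta=A^h(\hat\zeta-\zeta)+\frac{T-1}{T-\hat d}(\hat A^h-A^h)\zeta+o_p(T^{-1/2}).$$
Since $\Sigma b$ is attainable, the type I argument applies to the second term and gives (4.3).

The summands in (4.3) and (4.4) are stationary, ergodic, square integrable martingale differences. Finite dimensional projections converge by the martingale central limit theorem (Hall and Heyde, 1980). The second moment outside a finite dimensional subspace does not depend on $T$ and can be made arbitrarily small, which gives tightness. This proves (i).

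*Efficiency.* Consider the submodels $(A+\tau\dot A,\Sigma+\tau\dot\Sigma)$, where
$$\dot A=\sum_i\Sigma f_if_i'^*,\qquad\dot\Sigma=\sum_i\Sigma(g_ig_i'^*+g_i'g_i^*)\Sigma$$
are finite sums with arbitrary vectors $f_i,f_i',g_i,g_i'$. These perturbations alter only finitely many Gaussian coordinates of the innovation. The likelihood ratio is thus that of a finite dimensional Gaussian regression. It is locally asymptotically normal with score
$$\dot l_t=\sum_i\langle f_i,\varepsilon_t\rangle\langle f_i',Y_{t-1}\rangle+\sum_i\big(\langle g_i,\varepsilon_t\rangle\langle g_i',\varepsilon_t\rangle-\langle g_i,\Sigma g_i'\rangle\big).$$
Let $\mathcal I_t$ be the summand in (4.3). We have $E[Y_{t-1}\Pi_{t-1}s_{t-j}]=A^{j-1}\zeta$. Together with the Gaussian fourth moment formula, this gives
$$E[\mathcal I_t\dot l_t]=\sum_{j=1}^hA^{h-j}\dot AA^{j-1}\zeta+1_{\{\text{type II}\}}A^h\dot\Sigma b ,$$
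which is the derivative of $\theta_h$ in $\tau$. Also, $\langle e,\mathcal I_t\rangle$ is an $L^2$ limit of scores, so it is the efficient influence function. Le Cam's third lemma gives regularity, and the convolution theorem gives efficiency (van der Vaart and Wellner, 1996, Section 3.11). ∎

**Proof of Theorem 2.** The operator $G^{-1/2}\hat AG^{1/2}=G^{-1/2}C_1G^{-1/2}$ is a contraction, and $\hat A^*-A^*=G^{-1}D_1^*$. Telescoping and Lemma 1 give, for fixed $k$ and $e$,
$$\|G^{1/2}(\hat A^{*k}-A^{*k})e\|\prec\sqrt T\omega. \tag{A.14}$$
We also have $0\le\hat\Sigma\le G/(T-\hat d)$, and $\hat\Sigma b\to_p\Sigma b$ for each $b$. Hence $\hat\Omega\to_p\Omega$.

Lemma 1(i), applied to $v=\sqrt{T/\psi}\,Xq_k$, gives $\langle q_j,(G-\bar G)q_k\rangle\prec\omega\psi$. Combining this with Lemma 4 yields, uniformly in $\zeta$,
$$\hat V(\zeta)=V^++o_p(\psi),\qquad V^+=\sum_{j,k}\Omega_{jk}\langle q_{j-1},\bar Gq_{k-1}\rangle. \tag{A.15}$$

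(i) For attainable $\zeta$, (A.11) gives $TV^+\to\sum_{j,k}\Omega_{jk}\langle K^{j-1}a,K^{k-1}a\rangle$. By Proposition 1, this is the variance contributed by the inner sum in (4.3). This settles type I.

For type II, (A.13) and Lemma 1 give $\|G^{-1/2}\Xi\|\prec\sqrt T\omega$. By the contraction property, $T\hat V(\hat\zeta)-T\hat V(\zeta)\to_p0$.

By (A.14), the average squared difference between $\langle\hat e_0,\hat\varepsilon_t\rangle$ and $\langle e_0,\varepsilon_t\rangle$ is $\prec\omega^2$. By Lemmas 1 and 3(i), $\max_t|\langle b,\hat\varepsilon_t\rangle-s_t|\le\max_t|\langle Y_t,\delta\rangle|\prec\omega$. Therefore $\hat V_0\to_p\operatorname{Var}\langle e_0,\iota_t\rangle$. The two parts of the summand in (4.3) are uncorrelated, so (i) follows.

(ii) Take any sequence $\zeta_T$, scaled so that $\psi_T(\zeta_T)=1$. The regularization bias in Lemma 4 satisfies
$$|c\langle A^*e_j,q_{j-1}\rangle|\le c\|\bar G^{-1/2}A^*e_j\|\to0 .$$
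Thus $\langle e,(\hat A^h-A^h)\zeta_T\rangle$ equals, up to $o_p(1)$, the martingale
$$\sum_{t=1}^T\sum_{j=1}^h\langle e_j,\varepsilon_{t+1}\rangle\langle q_{j-1},Y_t\rangle .$$
The fourth moments of its increments sum to $O(T^{-1})$. Its conditional variance is $V+o_p(1)$, where
$$V=V^+-c\sum_{j,k}\Omega_{jk}\langle q_{j-1},q_{k-1}\rangle\le V^+ .$$
The matrix $(\langle q_{j-1},\bar Gq_{k-1}\rangle)$ is nonnegative definite with trace in $[1,h]$. Hence $\lambda_{\min}(\Omega)\le V^+\le h\lambda_{\max}(\Omega)$.

Along any subsequence on which $V/V^+$ converges, the martingale central limit theorem and (A.15) show that the $t$-statistic has a centered normal limit with variance at most one. Since $\zeta_T$ was arbitrary, (ii) follows. ∎

**Proof of Theorem 3.** Part (i) follows from Theorem 2. Assume now that $\mu+\gamma/2\le1$, and note that $\theta_1=0$. Let $P_Z$ be the matrix $P$ computed from $Z$ alone, and let $y=(y_1,\dots,y_T)'$. Block inversion gives
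$$\langle e,\hat Ae\rangle=\frac{y'L(I-P_Z)y}{c+y'(I-P_Z)y},\qquad\langle e,G^{-1}e\rangle=\frac1{c+y'(I-P_Z)y}.$$
The matrix $P_Z$ is independent of $y$, and $\operatorname{tr}P_Z=o_p(T)$. So the denominator is $T(1+o_p(1))$, and $y'LP_Zy=\operatorname{tr}(LP_Z)+o_p(\sqrt T)$. Lemma 1 gives $\|G^{-1/2}X^*L^*y\|^2=o_p(T)$, so $\langle e,\hat\Sigma e\rangle\to_p1$. Both $\sqrt T\langle e,\hat Ae\rangle$ and the $t$-statistic therefore have the form
$$(1+o_p(1))\big(T^{-1/2}y'Ly-T^{-1/2}\operatorname{tr}(LP_Z)+o_p(1)\big), \tag{A.16}$$
where $T^{-1/2}y'Ly\to_dN(0,1)$.

It remains to bound the trace. We apply the notation of Lemma 3 to the process $Z$, with $Q=I$. Put $\tau=\operatorname{tr}(A\Gamma\bar G^{-1})$. Keeping only the coordinates $i\le T^{1/\gamma}$ shows that
$$\tau\ge C'T^{(1-\mu)/\gamma-1}\ge C'T^{-1/2}.$$
For $0<|u-t|\le\ell$, the operator $\Lambda=E[x_ux_t^*]$ is diagonal, with $0\le\Lambda\le A\Gamma\bar G^{-1}$. Given $R^t$, the variable $\pi_{tu}$ is a Gaussian quadratic form with mean $\operatorname{tr}(R^t\Lambda)$ and variance at most $C\|R^t\|^2\omega^2/T$. For $|u-t|>\ell$, the first bound of Step 2 applies. Hence $\pi_{tu}\prec\tau$ for all $u\neq t$.

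Since $0\le\pi_{tt}\prec\omega^2$, equation (A.4) gives
$$P_Z(t,t+1)=\pi_{t,t+1}+O_\prec(\tau\omega^2).$$
We have $E[(R^t)^{-1}]\le I$, so operator convexity of the inverse gives $ER^t\ge I$. Thus $E\pi_{t,t+1}\ge(1-o(1))\tau$, and
$$E\operatorname{tr}(LP_Z)\ge(1-o(1))\,T\tau .$$
The Efron–Stein inequality and (A.7) give $\operatorname{Var}\operatorname{tr}(LP_Z)=o(T)$.

The shift in (A.16) is therefore a nonrandom sequence plus $o_p(1)$. For large $T$, that sequence is at least a positive multiple of $T^{(1-\mu)/\gamma-1/2}$. It stays away from zero in case (ii) and diverges in case (iii). ∎

**Proof of Theorem 4.** (i) By Theorem 1, the difference of the estimators has summand
$$\sum_{j=1}^hA^{h-j}\varepsilon_t\,(s_{t-j}-\Pi_{t-1}s_{t-j}).$$
The projection residuals are centered, orthogonal to $\mathcal S_{t-1}$ and independent of $\varepsilon_t$. This summand is thus uncorrelated with that of (4.3), and joint normality gives independence. If the first $h-1$ residuals vanish, the summand is $\varepsilon_t$ times the $h$th residual. The characterization follows by induction.

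(ii) We have $\Gamma^{1/2}KK^*\Gamma^{1/2}=\Gamma-\Sigma\le(1-\kappa^{-1})\Gamma$, so $\|K\|<1$. Hence
$$\|\Pi_{t-1}s_{t-2}\|_{L^2}=\|Ka\|\le\|K\|\,\|s_{t-2}\|_{L^2}<\|s_{t-2}\|_{L^2},$$
and (i) applies.

(iii) The variable $\sum_{k\ge0}g_k'u_{t-k}$, with square summable $g_k\in\mathbb R^q$, is orthogonal to $\mathcal S_t$ if and only if
$$\sum_{k\ge0}A^kBg_k=0. \tag{A.17}$$
If (A.17) forces $g=0$, then $\mathcal S_t$ contains all current and past shocks, and (i) gives equivalence. The function $g(z)=\sum_kg_kz^k$ is analytic in the unit disc.

Let $q=1$ and suppose that (A.17) holds with $g\ne0$. The following argument parallels the cyclicity theorem for the backward shift in Douglas, Shapiro and Shields (1970). On a closed disc of radius less than one whose interior contains the spectrum of $A$, write $g=pg_1$, where $p$ is a nonzero polynomial and $g_1$ has no zeros. Then $g_1(A)$ is invertible, so $p(A)B=0$. The vectors $A^kB$, whose span is dense in $H$, therefore span a finite dimensional space. Hence $g=0$ whenever $H$ is infinite dimensional.

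Conversely, let $\dim H=n<\infty$. For a nonzero type II shock, the $n+1$ orthogonal variables $s_{t-1},\dots,s_{t-n-1}$ cannot all lie in $\mathcal S_{t-1}$.

(iv) Pairing (A.17) with $\phi_i$ gives $(B^*\phi_i)'g(a_i)=0$. The limit $a_*$ of the $a_i$ lies inside the unit disc. If $g\ne0$, write $g(z)=(z-a_*)^k\tilde g(z)$ with $\tilde g(a_*)\ne0$. Every limit point of $B^*\phi_i/\|B^*\phi_i\|$ is then orthogonal to $\tilde g(a_*)$, contradicting the spanning condition. ∎
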